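\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\e}{\mathsf{e}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Yang--Baxter structure and classification of conserved quantities\\ in tight-binding chains with non-Hermitian creation terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the Yang--Baxter structure of the bosonic tight-binding chain with a quartic creation term, answering a question raised by Sanatani and Shiraishi and by Iwasaki and Katsura.
We give a regular $R$-matrix of non-difference form and evaluate its transfer matrix in closed form.
The logarithmic derivative of the transfer matrix generates the known conserved quantities.
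The construction also covers extended interactions, fermions, and cubic interactions with any nearest-neighbor hopping and on-site potential.
We then classify the translation-invariant local conserved quantities for arbitrary finite-range hopping and an arbitrary nonremovable finite-range term with $k\geq4$ creation operators.
Apart from explicitly listed elementary ones, there is only the Hamiltonian for $k\geq5$.
For $k=4$ there are one, two, or infinitely many, and in the last case they come from an explicit $R$-matrix.
\end{abstract}

\maketitle

\section{Introduction}
The local conserved quantities of an integrable chain are usually obtained by expanding a transfer matrix built from a solution of the Yang--Baxter equation \cite{KBI}.
They can also be sought directly, by solving the linear equations that express commutativity with the Hamiltonian \cite{Shiraishi}.
The direct method requires no algebraic input, and it can therefore produce models with infinitely many conserved quantities but no known $R$-matrix.

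This has happened for non-Hermitian bosons, a setting in which the unidirectional Bose--Hubbard chain is known to be Yang--Baxter integrable \cite{Zheng}.
Sanatani and Shiraishi classified the chains with symmetric nearest-neighbor hopping and on-site interactions \cite{SS}.
They found infinite hierarchies for cubic and quartic creation terms, including one with a missing member (Type $\mathrm C^-$), and asked whether their new integrable models have $R$-matrices.
Iwasaki and Katsura rewrote the conserved quantities in momentum space, proved that they commute, and extended them to further interactions and hoppings \cite{IK}.
They left open both the Yang--Baxter structure and the determination of all hoppings and interactions to which their construction applies.
A recent general existence theorem for $R$-matrices \cite{SSI} does not settle these questions, since it assumes a finite local dimension, a diagonalizable Hamiltonian, and the Reshetikhin condition.

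Here we construct $R$-matrices for all the infinite hierarchies of Ref.~\cite{IK}.
Each $R$-matrix is a Gaussian operator multiplied by the exponential of a polynomial in creation operators.
We also solve the classification problem for interactions of any fixed order $k\geq4$, with no restriction on the finite ranges of the hopping and the interaction.
For cubic interactions we treat nearest-neighbor hopping only.

Several of our tools come from earlier work.
The Gaussian factor is a version of the free-fermion solution \cite{BS} and of the Gassner representation \cite{Gassner}, and we claim no novelty for it.
Twisting a Yang--Baxter map by a cocycle is a standard operation \cite{CES}, as is enlarging the auxiliary space for interactions of longer range \cite{GP}.
The new ingredient is the polynomial cocycle that produces the interaction.
The reduction of conservation laws to divisibility, used in Ref.~\cite{IK}, parallels the symbolic method for classical equations \cite{BSW,MNW}.
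Our classification adapts the study of additional invariants of wave resonances \cite{ZS} by web geometry \cite{BF}.

Section~\ref{sec:main} presents the $R$-matrix of the quartic chain and derives its properties.
Section~\ref{sec:gen} treats other interactions and hoppings and states the classification.
Section~\ref{sec:concl} lists what remains open.
The longer proofs are collected in the Appendices.

\section{\label{sec:main}Model and main results}

\subsection{Model and polynomial representation}
Our basic example is the Hamiltonian
\begin{equation}
H=\sum_{j=0}^{L-1}\Big[b_j^\dagger b_{j+1}+b_{j+1}^\dagger b_j+c\,(b_j^\dagger)^4\Big]
\label{eq:H4}
\end{equation}
on a ring of $L$ sites.
Operators act on the direct product of the particle-number sectors, so operator identities are identities between matrix elements in the occupation basis.
Our $R$-matrices never lower the particle number, and every matrix element of a product of them is a finite sum.

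We identify $b_j^\dagger|0\rangle$ with the monomial $z^j$.
On the ring we have $z^L=1$, and $z=e^{-ip}$ is the Fourier variable.
To a symmetric Laurent polynomial $f=\sum f_{j_1\ldots j_k}z_1^{j_1}\cdots z_k^{j_k}$ we assign the creation term of order $k$
\begin{equation}
C[f]=\sum f_{j_1\ldots j_k}b^\dagger_{j_1}\cdots b^\dagger_{j_k}.
\end{equation}
For $k=1$ we also write $b^\dagger(f)$.
Let $\e_1,\ldots,\e_k$ be the elementary symmetric polynomials in $z_1,\ldots,z_k$.
For a Laurent polynomial $\eta=\sum_n\eta_nz^n$, we define
\begin{equation}
T[\eta]=\sum_{j,n}\eta_n b^\dagger_{j+n}b_j,\qquad
V[f]=\sum_{j=0}^{L-1}C[\e_k^{\,j}f].
\end{equation}
The operator $V[f]$ depends only on the restriction of $f$ to the complex torus
\begin{equation}
\TT_k=\{(z_1,\ldots,z_k):\e_k=1\},
\end{equation}
and for large $L$ it determines this restriction.
Unless stated otherwise, divisibility refers to the Laurent polynomials on $\TT_k$, which form a unique factorization domain.

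For functions of one variable we abbreviate
\begin{equation}
\av{\eta}=\sum_{l=1}^k\eta(z_l),\qquad \hat\alpha=\prod_{l=1}^k\alpha(z_l).
\end{equation}
For a one-particle map $m$, let $\Gamma(m)$ act as $m^{\otimes n}$ on the $n$-particle sector.
A function of $z$ is regarded as a multiplication map.
Then
\begin{align}
[T[\eta],V[f]]&=V[\av{\eta}f],\label{eq:rule1}\\
\Gamma(m)\,C[f]&=C[m^{\otimes k}f]\,\Gamma(m).\label{eq:rule2}
\end{align}

The general Hamiltonian of this paper is
\begin{equation}
H=T[\epsilon]+\sum_kV[v_k],
\label{eq:H}
\end{equation}
where $\epsilon$ is nonconstant and the sum contains finitely many nonzero terms of distinct orders $k\geq1$.
Let $\cE$ be the space of Laurent polynomials $\eta$ such that $\av\epsilon$ divides $\av\eta v_k$ for each of these $k$.
By Eq.~\eqref{eq:rule1}, every $\eta\in\cE$ gives a local conserved quantity
\begin{equation}
Q[\eta]=T[\eta]+\sum_kV[q_k],\qquad \av\epsilon\,q_k=\av\eta\,v_k .
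\label{eq:Q}
\end{equation}
The quotient $q_k$ is unique unless $\av\epsilon\equiv0$, which requires $k\leq2$.
This is the construction of Ref.~\cite{IK}.
For Eq.~\eqref{eq:H4}, the quantities found there are $Q^{(n)}=Q[z^{-n}-(-z)^n]$.

\subsection{$R$-matrix and transfer matrix}
We begin with the result for the quartic chain.
With $n_j=b_j^\dagger b_j$ and $\theta=(u-u')/(1+uu')$, define the two-site operator
\begin{align}
\check R(u,u')&=\exp\Big[c\,\theta\,\frac{(1+u^2)(1+u'^2)}{(1+uu')^2}\,(b_0^\dagger+ub_1^\dagger)^4\Big]\notag\\
&\times{:}\exp\big[\theta\,(b_0^\dagger b_1+b_1^\dagger b_0-u'n_0+un_1)\big]{:}\,,
\label{eq:R4}
\end{align}
where the colons denote normal ordering.
We write $\check R_j$ for its action on the $j$th and $(j+1)$th factors of a tensor product, and $R=\Pi\check R$ with $\Pi$ the permutation.
For $M$ physical factors and an auxiliary factor $a$, the transfer matrix is
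\begin{equation}
\cT(u)=\tr_a\big[R_{aM}(u,0)\cdots R_{a1}(u,0)\big].
\label{eq:Tdef}
\end{equation}

\begin{theorem}\label{th:1}
Let all spectral parameters have modulus less than one.
The operator \eqref{eq:R4} is regular, $\check R(u,u)=1$, obeys $\check R(u',u)\check R(u,u')=1$, and solves the Yang--Baxter equation
\begin{align}
&\check R_1(u_2,u_3)\check R_2(u_1,u_3)\check R_1(u_1,u_2)\notag\\
&\qquad=\check R_2(u_1,u_2)\check R_1(u_1,u_3)\check R_2(u_2,u_3).
\label{eq:YBE}
\end{align}
For every $L=M$, the trace \eqref{eq:Tdef} converges to
\begin{equation}
\cT(u)=\frac{\Gamma(1-uz)^{-1}\,e^{cu(1+u^2)\sum_j(b_j^\dagger)^4}\,\Gamma(z+u)}{1-u^L}.
\label{eq:T4}
\end{equation}
These operators commute with one another and with the Hamiltonian \eqref{eq:H4}, and
\begin{equation}
\cT'(u)\cT(u)^{-1}=\frac{Lu^{L-1}}{1-u^L}+\sum_{n\geq1}(-u)^{n-1}Q^{(n)}.
\label{eq:log4}
\end{equation}
\end{theorem}

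In particular, the whole hierarchy is generated by one matrix product operator whose bond space is a single bosonic mode.

\subsection{\label{sec:deriv}Derivation}
We give the proof in a form that will also serve in Sec.~\ref{sec:gen}.
Let $H=T[\epsilon]+V[v]$ have a single order $k$, with $\av\epsilon\not\equiv0$.
Suppose that $\alpha_u(z)$, $\beta_u(z)$, and a symmetric $\tau_u(z_1,\ldots,z_k)$ are polynomials of degree at most $d$ in each variable, holomorphic near $u=0$, such that
\begin{gather}
\alpha_0=z^d,\qquad\beta_0=1,\qquad\tau_0=0,\label{eq:init}\\
\av\epsilon\,\tau_u=D_u\,v\ \text{ on }\TT_k,\qquad D_u:=\hat\alpha_u-\hat\beta_u.\label{eq:key}
\end{gather}
For the quartic chain we take $d=1$ and
\begin{equation}
\alpha_u=z+u,\quad\beta_u=1-uz,\quad\tau_u=cu(1+u^2).
\label{eq:data4}
\end{equation}
Equation~\eqref{eq:key} holds because $\av\epsilon=\e_1+\e_3$ on $\TT_4$ and
\begin{equation}
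D_u=(1-u^4)(\e_4-1)+u(1+u^2)(\e_1+\e_3).
\label{eq:D4}
\end{equation}

\emph{Definition of the $R$-matrix.}
We group the sites into blocks of length $d$.
A one-particle state on $n$ blocks is a polynomial $\sum_{j=1}^nz^{(j-1)d}f_j$ with $\deg f_j<d$.
For $\mathbf u=(u_1,\ldots,u_n)$, let $\Phi_{\mathbf u}$ map it to
\begin{equation}
\sum_{j=1}^n\alpha_{u_1}\cdots\alpha_{u_{j-1}}\,f_j\,\beta_{u_{j+1}}\cdots\beta_{u_n}.
\label{eq:Phi}
\end{equation}
This is again a polynomial of degree less than $nd$.
Since $\Phi_{\mathbf 0}=1$, the map is invertible for small $\mathbf u$.

By Eq.~\eqref{eq:key}, $\tau_uD_{u'}-\tau_{u'}D_u$ vanishes on $\TT_k$.
Hence
\begin{equation}
w(u,u')=\frac{\tau_uD_{u'}-\tau_{u'}D_u}{\e_k-1}
\label{eq:w}
\end{equation}
is a symmetric polynomial in $k$ independent variables, of degree less than $2d$ in each.
Thus $C[w]$ acts on two blocks, and we can set
\begin{equation}
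\check R(u,u')=\Gamma(\Phi_{u',u})^{-1}\,e^{C[w(u,u')]}\,\Gamma(\Phi_{u,u'}).
\label{eq:R}
\end{equation}
Regularity and the inversion relation follow from $w(u',u)=-w(u,u')$.

For the data \eqref{eq:data4}, Eq.~\eqref{eq:D4} gives
\begin{equation}
w=c\,(u-u')(1+uu')(1+u^2)(1+u'^2).
\end{equation}
The map $\Phi_{u',u}^{-1}$ sends $1$ to $(1+uz)/(1+uu')$ and $z$ to $(z-u')/(1+uu')$.
In the basis $(1,z)$ it follows that
\begin{equation}
\Phi_{u',u}^{-1}\Phi_{u,u'}=1+\theta\begin{pmatrix}-u'&1\\1&u\end{pmatrix}.
\label{eq:r4}
\end{equation}
Using Eq.~\eqref{eq:rule2} and $\Gamma(m)={:}\exp\sum_{i,j}b_i^\dagger(m-1)_{ij}b_j{:}$, we see that Eq.~\eqref{eq:R} reduces to Eq.~\eqref{eq:R4}.

\emph{Yang--Baxter equation.}
Let $\tilde{\mathbf u}$ be $\mathbf u$ with $u_j$ and $u_{j+1}$ exchanged.
On the blocks other than $j$ and $j+1$, the maps $\Phi_{\mathbf u}$ and $\Phi_{\tilde{\mathbf u}}$ agree.
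On these two blocks they equal $\Phi_{u_j,u_{j+1}}$ and $\Phi_{u_{j+1},u_j}$, followed by multiplication with the same polynomial $\prod_{i<j}\alpha_{u_i}\prod_{i>j+1}\beta_{u_i}$.
Equation~\eqref{eq:rule2} therefore gives
\begin{align}
&\Gamma(\Phi_{\tilde{\mathbf u}})\,\check R_j(u_j,u_{j+1})\,\Gamma(\Phi_{\mathbf u})^{-1}\notag\\
&\quad=\exp C\Big[w(u_j,u_{j+1})\prod_{i<j}\hat\alpha_{u_i}\prod_{i>j+1}\hat\beta_{u_i}\Big].
\label{eq:step}
\end{align}
Creation terms commute with one another.
Each side of Eq.~\eqref{eq:YBE} thus has the form $\Gamma(\Phi_{u_3,u_2,u_1})^{-1}e^{C[W]}\Gamma(\Phi_{u_1,u_2,u_3})$.
With subscripts referring to $u_1,u_2,u_3$, the exponents are
\begin{align}
W_{\rm left}&=w_{12}\hat\beta_3+\hat\alpha_2w_{13}+w_{23}\hat\beta_1,\\
W_{\rm right}&=\hat\alpha_1w_{23}+w_{13}\hat\beta_2+\hat\alpha_3w_{12}.
\end{align}
Their difference is
\begin{equation}
D_1w_{23}-D_2w_{13}+D_3w_{12}.
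\end{equation}
After multiplication by $\e_k-1$, this is the determinant with rows $(D_i)$, $(\tau_i)$, $(D_i)$, which vanishes.
This proves Eq.~\eqref{eq:YBE} for small parameters.
The matrix elements of Eq.~\eqref{eq:R4} are rational, so in that case the identity extends to the unit disk.

\emph{Transfer matrix.}
Let $L=Md$, $\lambda_u=\alpha_u/\beta_u$, and $g_u=\tau_u/\hat\beta_u$.
In Appendix~\ref{app:trace} we show that
\begin{align}
\cT(u)&=\kappa(u)\,\Gamma(\beta_u)^{-1}e^{V[\tau_u]}\Gamma(\alpha_u)\notag\\
&=\kappa(u)\,e^{V[g_u]}\,\Gamma(\lambda_u),
\label{eq:T}
\end{align}
with a scalar $\kappa$ that equals $(1-u^L)^{-1}$ for the quartic chain.
Up to a scalar, $\cT(u)\cT(u')$ is then $e^{V[g_u+\hat\lambda_ug_{u'}]}\Gamma(\lambda_u\lambda_{u'})$.
This is symmetric in $u$ and $u'$, because $\tau_uD_{u'}=\tau_{u'}D_u$ on $\TT_k$.
Equation~\eqref{eq:key} reads
\begin{equation}
\av\epsilon\,g_u=(\hat\lambda_u-1)\,v,
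\label{eq:g}
\end{equation}
so $\cT H\cT^{-1}=T[\epsilon]+V[\hat\lambda_uv-\av\epsilon g_u]=H$.

Finally, we expand
\begin{equation}
\eta_u:=\partial_u\ln\lambda_u=\sum_{n\geq1}u^{n-1}\eta^{(n)}.
\label{eq:eta}
\end{equation}
Differentiation of Eq.~\eqref{eq:T} gives $\cT'\cT^{-1}=\kappa'/\kappa+T[\eta_u]+V[q_u]$ with $q_u=\partial_ug_u-\av{\eta_u}g_u$.
By Eq.~\eqref{eq:init}, the Taylor coefficients of $\eta_u$ and $q_u$ are Laurent polynomials independent of $L$.
By Eq.~\eqref{eq:g}, we have $\av\epsilon q_u=\av{\eta_u}v$.
Consequently $\eta^{(n)}\in\cE$ and
\begin{equation}
\cT'(u)\cT(u)^{-1}=\frac{\kappa'(u)}{\kappa(u)}+\sum_{n\geq1}u^{n-1}Q[\eta^{(n)}].
\label{eq:log}
\end{equation}
The data \eqref{eq:data4} give $\eta^{(n)}=z^n-(-z)^{-n}$, which yields Eq.~\eqref{eq:log4} and completes the proof of Theorem~\ref{th:1}.

\section{\label{sec:gen}Generalizations}
We first extract a general criterion from the derivation above.
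We apply it to cubic and mixed interactions with nearest-neighbor hopping, and then remove the restriction on the hopping for $k\geq4$.

\subsection{Extended interactions and fermions}
By a \emph{family} we mean polynomials $\alpha_u,\beta_u$ of degree at most $d$, holomorphic near $u=0$, with $\alpha_0=z^d$ and $\beta_0=1$.
We call it \emph{admissible} for the Hamiltonian \eqref{eq:H} if
\begin{equation}
\av\epsilon\ \text{ divides }\ (\hat\alpha_u-\hat\beta_u)\,v_k\quad\text{for all $k$ and $u$}.
\label{eq:adm}
\end{equation}
We also allow fermions.
In that case all orders $k$ are even, the polynomials $v_k$ are antisymmetric, $\Pi$ is the graded permutation, and the trace is a supertrace.

\begin{theorem}\label{th:2}
Every admissible family yields a regular solution \eqref{eq:R} of the Yang--Baxter equation on blocks of finitely many sites.
Its transfer matrices commute with one another and with $H$, and they satisfy Eq.~\eqref{eq:log}.
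If $\eta^{(1)}=\epsilon$, then $\cT'(0)\cT(0)^{-1}$ equals $H$ up to an additive constant.
\end{theorem}

In the last case we say that the family \emph{generates} $H$.

To prove the theorem, we must supply $\tau_u$ for each order.
The products $D_uv_k$ lie in a fixed finite-dimensional space of multiples of $\av\epsilon$.
On this space, choose a linear map that divides by $\av\epsilon$ and represents the quotient by a symmetric or antisymmetric polynomial.
Such a representative is obtained by (anti)symmetrizing and multiplying by a power of $\e_k$.
The resulting $\tau_u$ is holomorphic, has bounded degree, and vanishes at $u=0$.
If its degree exceeds $d$, we multiply $\alpha_u$ by a power of $z$ and increase $d$ accordingly.
This changes neither $\eta_u$ nor the restriction of $D_u$ to $\TT_k$.
If $\av\epsilon\equiv0$, then Eq.~\eqref{eq:adm} means $D_u=0$ on $\TT_k$.
We then take $\tau_u=uv_k$, and Eq.~\eqref{eq:w} is still a polynomial.

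The derivation in Sec.~\ref{sec:deriv} now applies to each order separately, with the exponents summed over $k$.
It also applies to fermions, since creation terms of even order commute and Eqs.~\eqref{eq:rule1} and \eqref{eq:rule2} are unchanged.
When $\eta^{(1)}=\epsilon$, we have $\partial_u\tau_u|_{u=0}=v_k$ on $\TT_k$, which gives the last assertion.

For $\epsilon=z+z^{-1}$, Eq.~\eqref{eq:D4} shows that the family $(z+u,1-uz)$ is admissible for every quartic interaction.
For example, the term $b_j^\dagger b_{j+1}^\dagger b_{j+2}^\dagger b_{j+3}^\dagger$ of Ref.~\cite{IK} is covered by
\begin{equation}
\alpha_u=z^2(z+u),\quad\beta_u=1-uz,\quad\tau_u=u(1+u^2)v,
\end{equation}
with $d=3$.
Its fermionic version has a $64\times64$ $R$-matrix and a transfer matrix of bond dimension eight.

\subsection{\label{sec:cubic}Cubic interactions with asymmetric hopping and an on-site potential}
Let $v$ be any bosonic interaction of order three, and let
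\begin{equation}
\epsilon=J_+z+\mu+J_-z^{-1},\qquad (J_+,J_-)\neq(0,0).
\label{eq:nn}
\end{equation}
We take $\alpha_u=\rho\,(z+x)$ and $\beta_u=1-yz$, where $x$, $y$, and $\rho$ depend on $u$.
On $\TT_3$ we have $\av\epsilon=J_+\e_1+J_-\e_2+3\mu$.
The identity $D_u=u\av\epsilon$ is therefore equivalent to
\begin{gather}
\rho^3x^2+y=J_+u,\qquad \rho^3x-y^2=J_-u,\notag\\
\rho^3(1+x^3)+y^3-1=3\mu u.
\label{eq:curve}
\end{gather}
At $(x,y,\rho)=(0,0,1)$ the Jacobian in these three variables is invertible.
Hence there is a holomorphic solution, with
\begin{equation}
(x,y,\rho)=(J_-u,\;J_+u,\;1+\mu u)+O(u^2).
\end{equation}
It has $\eta^{(1)}=\epsilon$, so the family generates $H$, with $\tau_u=uv$.
For the on-site interaction no blocking is needed.
The exponent is then $w=c\,[u\,s(u')-u's(u)]$ with $s=\rho^3+y^3$.

If $\av\epsilon$ does not divide $v$, the $\eta^{(n)}$ of this family span all of $\cE$.
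Indeed, the symmetric Laurent polynomials on $\TT_3$ form the ring $\mathbb C[\e_1,\e_2]$, in which $\av\epsilon$ is irreducible.
Thus $\eta\in\cE$ exactly when $\av\eta$ vanishes on the line $\av\epsilon=0$.
Assume $J_+\neq0$, the case $J_-\neq0$ being its mirror image.
The highest term of $\eta^{(n)}$ is $J_+^nz^n$, so by subtracting these polynomials we can remove all positive powers from $\eta$.
On the line, $\e_1$ is an affine function of $\e_2$, and Newton's identities show that $\av{z^{-n}}$ has degree exactly $n$ in $\e_2$.
The remainder must therefore vanish.

\subsection{Interactions of mixed order}
Interactions of different orders can be combined.

\begin{theorem}\label{th:3}
A bosonic Hamiltonian \eqref{eq:H} is generated by an admissible family in each of the following cases, for arbitrary $v_k$ of the allowed orders:
(a) $\epsilon=z+z^{-1}$ and $k\in\{1,2,4\}$;
(b) $\epsilon=z-z^{-1}$ and $k\leq4$;
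(c) $\epsilon$ is given by Eq.~\eqref{eq:nn} and $k\leq3$.
\end{theorem}

In case (a), the family $(z+u,1-uz)$ has $D_u=u\av\epsilon$ for $k=1,2$, and Eq.~\eqref{eq:D4} covers $k=4$.
In case (b), the family $(z-u,1-uz)$ has $D_u=0$ for $k=1,2$.
For $k=3$ and $k=4$ it has $D_u=u(1+u)\av\epsilon$ and $D_u=u(1-u^2)\av\epsilon$, respectively.
Case (c) uses products of the cubic family and is proved in Appendix~\ref{app:prod}.

We compare this with Ref.~\cite{SS}.
Up to Hermitian conjugation, its nonquadratic chains of Types C and $\mathrm C^-$ have the on-site term
\begin{equation}
\sum_{k=1}^4c_{k0}(b^\dagger)^k+c_{11}b^\dagger b+c_{01}b,
\end{equation}
where either $c_{40}=0$, or $c_{11}=0$ and $c_{30}=2c_{40}c_{01}$.
The on-site canonical shift $b^\dagger\to b^\dagger-c_{01}/(2+c_{11})$ removes the last term and leads to case (c) or case (a), respectively.
Up to this shift, all these chains thus have regular $R$-matrices after blocking, with the possible exception of those with $c_{11}=-2$ and $c_{01}\neq0$.
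In particular, the missing conserved quantity of Type $\mathrm C^-$ is compatible with Yang--Baxter integrability.

\subsection{\label{sec:class}Arbitrary hopping}
We now let $H=T[\epsilon]+V[v]$ have a single order $k\geq3$ and any finite-range hopping.
If $v=\av\epsilon f$, then $H=e^{-V[f]}T[\epsilon]e^{V[f]}$, and we call the interaction \emph{removable}.
We exclude this trivial case.

The quantities \eqref{eq:Q} then essentially exhaust the conserved quantities.
More precisely, consider translation-invariant sums of local polynomials in $b$ and $b^\dagger$, even for fermions, that commute with $H$ for all large $L$.
In Appendix~\ref{app:complete} we prove that they are spanned by the identity, the $Q[\eta]$ with $\eta\in\cE$, and the following \emph{elementary} quantities, none of which occurs when $\epsilon(1)\neq0$:
\begin{itemize}
\item for bosons with $\epsilon(1)=0$, the sum $\sum_jb_j^\dagger$ and at most one further quantity $\sum_jb_j+V[q]$, with $q$ of order $k-1$;
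\item for $\epsilon(1/z)=-\epsilon(z)$, the sums $\sum_jb_j^\dagger b_{j+n}^\dagger$.
\end{itemize}

It remains to determine $\cE$.
Let $\zeta=z^m$ with a nonzero integer $m$, and let $\sigma=\pm1$.
We introduce three types of spaces, each with a distinguished element $\xi$.

Type I is infinite dimensional and is spanned by
\begin{equation}
\xi=\zeta-\sigma\zeta^{-1},\qquad \zeta^n-\sigma^n\zeta^{-n}\quad(n\geq2).
\label{eq:I}
\end{equation}
Type II has a parameter $\mu\neq0$ and is spanned by
\begin{equation}
\xi=\zeta+\mu-\sigma\zeta^{-1},\quad \tilde\xi=\zeta^2-\zeta^{-2}+4\mu(\zeta+\sigma\zeta^{-1}).
\label{eq:II}
\end{equation}
Type III has an arbitrary parameter $\mu$ and is spanned by
\begin{equation}
\xi=\zeta+\mu,\qquad \tilde\xi=\zeta^3+6\mu\zeta^2-8\mu^3-3\zeta^{-1}.
\label{eq:III}
\end{equation}

\begin{theorem}\label{th:4}
Let the interaction be nonremovable and of order $k\geq4$, for bosons or fermions.

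(a) If $k\geq5$, then $\cE=\mathbb C\epsilon$.

(b) If $k=4$, then $\cE$ is either $\mathbb C\epsilon$ or a space of Type I, II, or III.
It contains a given space of one of these types if and only if $\av\epsilon$ divides $\av\xi v$.

(c) The Hamiltonian is generated by an admissible family if and only if $\dim\cE\geq3$.
In that case a single transfer matrix produces all $Q[\eta]$.
\end{theorem}

Part (a) and the first assertion of (b) are proved in Appendix~\ref{app:class}.
For the second assertion of (b), the stated condition means $\xi\in\cE$, and we must show that the other generators follow.
Write $\e_i$ for the elementary symmetric polynomials in $\zeta_l=z_l^m$.
For Types II and III, respectively,
\begin{align}
\av{\tilde\xi}&=\av\xi\,(\e_1+\sigma\e_3),\label{eq:facII}\\
\av{\tilde\xi}&=\av\xi\,(\e_1^2+2\mu\e_1-8\mu^2-3\e_2),\label{eq:facIII}
\end{align}
so $\tilde\xi\in\cE$.
For Type I we may take $m>0$.
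The family $(\zeta-\sigma u,1-u\zeta)$ has $D_u=u(1-\sigma u^2)\av\xi$ on $\TT_4$ and is therefore admissible.
Its coefficients $\eta^{(n)}=\zeta^n-\sigma^n\zeta^{-n}$ lie in $\cE$ by Theorem~\ref{th:2}.

For (c), suppose that $\dim\cE\geq3$.
Then $\cE$ is of Type I, and the family just given produces all $Q[\eta]$.
Since $\epsilon$ is a combination of its $\eta^{(n)}$, Appendix~\ref{app:prod} turns it into a family that generates $H$.
Conversely, suppose that an admissible family generates $H$ and that $\cE$ is finite dimensional.
Then $\ln(\lambda_u/z^d)=\sum_nu^n\eta^{(n)}/n$ is a Laurent polynomial whose exponential is rational.
It is therefore independent of $z$, which contradicts $\eta^{(1)}=\epsilon$.

For the on-site term $c\,(b_j^\dagger)^4$ the criterion is especially simple: $\dim\cE\geq2$ if and only if $\epsilon$ is proportional to one of the $\xi$.
Indeed, $\av\epsilon$ and $\av\xi$ must divide each other, and a symmetric unit on $\TT_4$ is constant.
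Types I and II with $m=1$ and $\sigma=-1$ recover the quartic Types C and $\mathrm N^+$ of Ref.~\cite{SS}.
Type III lies outside the models of Refs.~\cite{SS,IK}.
Its simplest member is the unidirectional chain $H=\sum_j[b_{j+1}^\dagger b_j+c\,(b_j^\dagger)^4]$.
Besides the identity and $H$, its only translation-invariant local conserved quantity is
\begin{align}
Q=\sum_j\Big[&b_{j+3}^\dagger b_j-3b_j^\dagger b_{j+1}\notag\\
&+4c\,(b_j^\dagger)^3b_{j+2}^\dagger-6c\,(b_j^\dagger b_{j+1}^\dagger)^2\Big].
\end{align}
It thus has such a quantity on four sites but none on three.

\section{\label{sec:concl}Conclusion and outlook}
We have shown that the infinite hierarchies of Ref.~\cite{IK} come from regular $R$-matrices with explicit transfer matrices.
The Yang--Baxter equation, the commutativity of the transfer matrices, and the locality of the conserved quantities all follow from the one condition \eqref{eq:adm}.
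For a nonremovable interaction of order $k\geq4$, we have determined all translation-invariant local conserved quantities.
Three independent quantities $Q[\eta]$ force Yang--Baxter integrability, whereas two do not force an infinite hierarchy.

Cubic interactions with hopping of longer range are not classified here, and they contain further hierarchies.
Take $\epsilon=z^2+az+\mu+\nu z^{-1}$ with $\nu\neq2$.
The equation $\av\epsilon=0$ then expresses $\e_2$ as a quadratic polynomial in $\e_1$.
The $3N+1$ functions $\av{z^n}$ with $-N\leq n\leq2N$ become polynomials of degree at most $2N$ in $\e_1$.
They obey at least $N$ linear relations, so $\cE$ is infinite dimensional.
We do not know whether these chains have $R$-matrices.

The same question remains for the Type $\mathrm C^-$ chains with $c_{11}=-2$.
It would also be useful to see whether the factorized form \eqref{eq:T4} helps to determine the left eigenstates and the Jordan structure of $H$.

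\appendix

\section{\label{app:trace}Trace over the auxiliary space}
Here we derive Eq.~\eqref{eq:T}.
Let $\mathcal A$ and $\mathcal H$ be the auxiliary and physical one-particle spaces, consisting of polynomials of degree less than $d$ and $L$.
With the auxiliary block placed first, the product in Eq.~\eqref{eq:Tdef} is $\check R_M(u,0)\cdots\check R_1(u,0)$, followed by the permutation that moves the last block to the front.

We apply Eq.~\eqref{eq:step} while the parameters pass from $(u,0,\ldots,0)$ to $(0,\ldots,0,u)$.
Since $w(u,0)=\tau_u(\e_k^d-1)/(\e_k-1)$, the exponents add up to
\begin{equation}
W=\sum_{j=0}^{M-1}\e_k^{\,jd}\,w(u,0)=\sum_{j=0}^{L-1}\e_k^{\,j}\,\tau_u .
\end{equation}
The product is therefore $\exp\big(C[(\Psi^{-1})^{\otimes k}W]\big)\Gamma(m)$, where the maps $\Psi$ and $m$ on $\mathcal A\oplus\mathcal H$ are defined by
\begin{equation}
\Psi(a\oplus f)=z^La+\beta_uf,\quad \Psi m(a\oplus f)=a+\alpha_uf.
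\label{eq:Psi}
\end{equation}

Let $A$ be the $\mathcal A\to\mathcal A$ block of $m$.
It is the $M$th power of the corresponding block for a single $R$-matrix, which vanishes at $u=0$.
Hence $\|A\|<1$ for small $u$, uniformly in $L$.
For small $u$ the polynomials $\alpha_u$ and $\beta_u$ also have no zeros on the unit circle, so they are invertible on the ring.
For the quartic chain Eq.~\eqref{eq:r4} gives $A=u^L$, and $|u|<1$ suffices for both properties.

For a power series $X$ in creation operators, put $F(X)=\tr_a[X\Gamma(m)]$.
Between physical states with $n$ and $n'$ particles, only the part of $X$ of order $n'-n$ contributes.
Moreover, at most $n'$ of the $N$ auxiliary particles can leave $\mathcal A$.
The contribution of the $N$-particle auxiliary sector is thus bounded, for $N>n'$, by a polynomial in $N$ times $\|A\|^{N-n'}$.
The trace converges absolutely.

For $a\in\mathcal A$, cyclicity of the trace and Eq.~\eqref{eq:rule2} give
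\begin{equation}
F\big(b^\dagger(a)X\big)=F\big(b^\dagger(ma)X\big).
\label{eq:cyc}
\end{equation}
For fermions the sign from the supertrace cancels the sign from moving $b^\dagger(ma)$ through $X$.
Since $1-A$ is invertible, the one-particle space is the direct sum of $(1-m)\mathcal A$ and $\mathcal H$.
Let $\pi$ be the projection onto $\mathcal H$ in this decomposition.
Physical creation operators can be taken out of the trace, so Eq.~\eqref{eq:cyc} implies
\begin{equation}
F(X)=\pi(X)F(1),
\end{equation}
where $\pi(X)$ is obtained by applying $\pi$ to every creation operator.
For $f\in\mathcal H$ it follows that
\begin{equation}
F(1)\,b^\dagger(f)=F\big(b^\dagger(mf)\big)=b^\dagger(\pi mf)\,F(1).
\end{equation}
On the physical vacuum, $F(1)$ acts as the scalar $\kappa=\det(1-A)^{-1}$ for bosons and $\kappa=\det(1-A)$ for fermions.
Thus $F(1)=\kappa\,\Gamma(\pi m|_{\mathcal H})$.

By Eq.~\eqref{eq:Psi}, we have $\Psi(1-m)a=(z^L-1)a$ and $\Psi f=\beta_uf$.
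Hence $\pi=\beta_u^{-1}\Psi$ modulo $z^L-1$.
It follows that $\pi mf=\lambda_uf$, and that $\pi$ maps the exponent to $V[\tau_u/\hat\beta_u]$.
This proves Eq.~\eqref{eq:T}.

\section{\label{app:prod}Products of families}
For a family, write $\ell_u=\ln(\lambda_u/z^d)=\sum_nu^n\eta^{(n)}/n$.
On any compact subset of $\mathbb C\setminus\{0\}$, this series converges uniformly for small $u$.
Let $\epsilon=\sum_na_n\eta^{(n)}$ be a finite combination.
Let $\chi_1,\ldots,\chi_r$, with $r\geq0$, be linear functionals that annihilate $\epsilon$, each a finite combination of values and derivatives at nonzero points.
We claim that there is a family of products
\begin{equation}
\Big(\prod_{i=1}^N\alpha_{u_i},\ \prod_{i=1}^N\beta_{u_i}\Big)
\label{eq:prod}
\end{equation}
whose first coefficient in Eq.~\eqref{eq:eta} is $\epsilon$, and whose logarithm $\ell=\sum_i\ell_{u_i}$ is annihilated by all the $\chi$'s.

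After discarding redundant functionals, we may assume that they are independent on the span of all $\eta^{(n)}$.
Choose $N$ so large that they are independent on the span of $\eta^{(1)},\ldots,\eta^{(N)}$, and that $a_n=0$ for $n>N$.
The coefficients in Eq.~\eqref{eq:prod} are symmetric holomorphic functions of the $u_i$.
They are therefore holomorphic in the coordinates $P_n=\sum_iu_i^n/n$, $1\leq n\leq N$.
The higher power sums are polynomials in these coordinates without constant or linear terms, so
\begin{equation}
\ell=\sum_{n=1}^NP_n\eta^{(n)}+O(P^2).
\end{equation}
By the implicit function theorem, the equations $\chi_j(\ell)=0$ define a complex submanifold through $P=0$.
Its tangent space contains $(a_1,\ldots,a_N)$.
A holomorphic curve in it with this tangent vector is the required family.

The difference $\prod_i\hat\alpha_{u_i}-\prod_i\hat\beta_{u_i}$ lies in the ideal generated by the $D_{u_i}$.
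Hence Eq.~\eqref{eq:adm} persists for every order for which it held originally.
The case $r=0$ is what was used in Theorem~\ref{th:4}(c).

To prove Theorem~\ref{th:3}(c), we start from the family \eqref{eq:curve}, which satisfies Eq.~\eqref{eq:adm} for $k=3$.
We may assume $\epsilon(z)+\epsilon(1/z)\not\equiv0$, since otherwise case (b) applies after rescaling.
On $\TT_k$ we have $\hat\alpha/\hat\beta=e^{\av\ell}$.
For $k=2$ it is thus enough that $\ell(z)+\ell(1/z)$ vanish at the finitely many zeros of $\epsilon(z)+\epsilon(1/z)$, with at least the same multiplicities.
For $k=1$ there is no condition if $\epsilon(1)\neq0$, and otherwise we require $\ell(1)=0$.
These are finitely many linear conditions satisfied by $\epsilon$, so the claim applies.

\section{\label{app:complete}General form of a local conserved quantity}
Here we prove the statement at the beginning of Sec.~\ref{sec:class}.
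Let $Z\subset\TT_k$ be the zero set of $\av\epsilon/\gcd(\av\epsilon,v)$.
Since the interaction is nonremovable, $Z$ is a nonempty hypersurface, of dimension $k-2\geq1$.
It is invariant under permutations of the variables.

Write a conserved quantity in normal order as $Q=\sum Q_{r,s}$, with $r$ creation and $s$ annihilation operators.
Represent $b_j$ by $y^{-j}$.
For large $L$, the component $Q_{r,s}$ is faithfully encoded by a Laurent polynomial on the torus $z_1\cdots z_r=y_1\cdots y_s$.
The commutator with $T=T[\epsilon]$ multiplies it by
\begin{equation}
\sum_{l=1}^r\epsilon(z_l)-\sum_{l=1}^s\epsilon(y_l).
\label{eq:mult}
\end{equation}
For $r+s\geq3$, the nonzero powers of the individual variables are distinct characters of the torus, so this function is nonzero.
It vanishes identically only for $(r,s)=(0,0)$ and $(1,1)$, for $(1,0)$ and $(0,1)$ when $\epsilon(1)=0$, and for $(2,0)$ and $(0,2)$ when $\epsilon(1/z)=-\epsilon(z)$.

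The commutator with $V=V[v]$ lowers $s$.
The components of $Q$ with the largest $s$ must therefore commute with $T$, and so $s\leq2$.

Suppose that $s=2$ occurs.
Then $\epsilon(1/z)=-\epsilon(z)$, and the only such component is $Q_{0,2}=\sum_{j,n}h_nb_jb_{j+n}$.
Here $h(z)=\sum_nh_nz^n\neq0$ is symmetric under $z\to1/z$ for bosons and antisymmetric for fermions.
Put $y_1=1/z_k$.
The $(k-1,1)$ component of $[V,Q_{0,2}]$ is then a nonzero multiple of $v\,h(z_k)$, and the function \eqref{eq:mult} becomes $\av\epsilon$.
Only $[T,Q_{k-1,1}]$ can cancel this component, so $\av\epsilon$ divides $v\,h(z_k)$.
Hence $h(z_k)=0$ on $Z$.
By permutation symmetry every coordinate takes finitely many values on $Z$, which contradicts $\dim Z\geq1$.

It follows that
\begin{equation}
Q=T[\eta]+\vartheta\sum_jb_j+\sum_rQ_{r,0},
\end{equation}
with $\vartheta=0$ unless the particles are bosons and $\epsilon(1)=0$.
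The remaining equations are
\begin{equation}
[T,Q_{k,0}]=[T[\eta],V],\quad [T,Q_{k-1,0}]=\vartheta\Big[\sum_jb_j,V\Big],
\end{equation}
together with $[T,Q_{r,0}]=0$ for all other $r$.
The first says that $\eta\in\cE$ and $T[\eta]+Q_{k,0}=Q[\eta]$.
The others leave only the identity and the elementary quantities.

\section{\label{app:class}Classification for $k\geq4$}

\subsection{Reduction to irreducible components}
Write $\dot\eta=z\,d\eta/dz$.
The critical points of $\av\epsilon$ on $\TT_k$ obey $\dot\epsilon(z_1)=\cdots=\dot\epsilon(z_k)$ and form a set of dimension at most one.
A repeated factor would produce a critical set of dimension $k-2\geq2$.
Hence $\av\epsilon$ is square free, and with $Z$ as in Appendix~\ref{app:complete},
\begin{equation}
\cE=\{\eta:\av\eta=0\text{ on }Z\}.
\end{equation}

Let $S$ be an irreducible component of $Z$.
We call it \emph{special} if two coordinates, say $z_1$ and $z_2$, are algebraically dependent on it.
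In that case $S$ is contained in the preimage of an irreducible curve in the $(z_1,z_2)$ torus, and it equals this preimage by dimension.
For each point of the curve, $\sum_{l\geq3}\epsilon(z_l)$ is then constant on $z_3\cdots z_k=1/(z_1z_2)$.
For $k\geq5$ this is impossible, by the independence of characters used after Eq.~\eqref{eq:mult}.
For $k=4$ it requires $\epsilon_{-n}=-(z_1z_2)^{-n}\epsilon_n$ for all $n\neq0$, which allows only finitely many values of $z_1z_2$.
Special components thus occur only for $k=4$ and have the form $z_iz_j=\gamma$.

Suppose that all components are special.
By permutation symmetry, the finite set $G$ of values $\gamma$ is the same for all pairs and is closed under inversion.
The condition $\eta\in\cE$ reads
\begin{equation}
\eta(z)+\eta(\gamma/z)+\eta(z')+\eta\big(1/(\gamma z')\big)=0
\end{equation}
for all $z,z'$ and all $\gamma\in G$.
It is equivalent to $\eta_{-n}=-\gamma^n\eta_n$ for all $n$ and all $\gamma\in G$.
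The integers $n$ for which $\gamma^n$ is independent of $\gamma\in G$ form a subgroup $m\mathbb Z$, and $\eta_n=0$ outside it.
We have $m\neq0$ because $\epsilon\in\cE$.
The common value $\sigma=\gamma^m$ equals its inverse.
Hence $\cE$ is of Type I.

From now on, let $S$ be a component that is not special, and suppose that $\eta\in\cE$ is not proportional to $\epsilon$.
Then $1,\dot\epsilon,\dot\eta$ are linearly independent, since $\dot\epsilon$ and $\dot\eta$ have no constant term and $\cE$ contains no nonzero constant.
The map
\begin{equation}
\varphi(z)=\big(\dot\epsilon(z),\dot\eta(z)\big)
\end{equation}
therefore parametrizes an irreducible plane curve $\mathcal C$ that is not a line.

At a smooth point of $S$, the three forms
\begin{equation}
\sum_l\frac{dz_l}{z_l},\quad\sum_l\dot\epsilon(z_l)\frac{dz_l}{z_l},\quad\sum_l\dot\eta(z_l)\frac{dz_l}{z_l}
\label{eq:forms}
\end{equation}
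annihilate the tangent space, which has codimension two in $\mathbb C^k$.
They are thus linearly dependent, which means that $\varphi(z_1),\ldots,\varphi(z_k)$ are collinear.
These points are generically distinct because $S$ is not special.
So $z_1$ and $z_2$ determine the line, and the line determines every $z_l$ up to finitely many choices.
It follows that $k-2=\dim S\leq2$.
This proves Theorem~\ref{th:4}(a).

\subsection{The quartic case}
We use the converse of Abel's theorem in the following form \cite{Griffiths,PP}.
Let $n$ germs of smooth plane curves cross a line transversally at distinct points, and let each carry a nonzero holomorphic one-form $\omega_l$.
Let $p_l$ map a nearby line to its intersection with the $l$th germ.
If $\sum_lp_l^*\omega_l=0$, then the germs lie on an algebraic curve of degree $n$, and the $\omega_l$ are restrictions of one rational one-form on that curve.

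For $k=4$, the map from $S$ to the space of lines is generically finite, and both spaces have dimension two.
Near a generic point it is therefore a local isomorphism.
The corresponding lines meet $\mathcal C$ transversally at smooth points over which $\varphi$ is unramified.
The vanishing of the first form in Eq.~\eqref{eq:forms} is then the hypothesis of the theorem, with $\omega_l=dz_l/z_l$.
Thus $\mathcal C$ is a quartic, and $\varphi^*\omega=dz/z$ for a rational form $\omega$ on $\mathcal C$.

Any local solution $z'(z)$ of $\varphi(z')=\varphi(z)$ preserves $dz/z$, so it is multiplication by a constant.
These constants form a finite group, say of order $m$.
Hence $\epsilon$ and $\eta$ are Laurent polynomials in $\zeta=z^m$, and $\zeta$ parametrizes $\mathcal C$ birationally.
Let $[-r,s]$ be the smallest interval that contains $0$ and all exponents of $\zeta$ in $\epsilon$ and $\eta$.
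Counting intersections with a generic line gives $r+s=4$.

Let $\e_i$ now refer to $\zeta_l=z_l^m$.
For $(c_0,c_1,c_2)$ in an open set, we have
\begin{equation}
\zeta^r(c_0+c_1\dot\epsilon+c_2\dot\eta)\propto\zeta^4-\e_1\zeta^3+\e_2\zeta^2-\e_3\zeta+1.
\end{equation}
Varying $c_0$ changes only the coefficient of $\zeta^r$, while the first and last coefficients must remain equal.
Therefore $r\in\{1,2,3\}$, and by replacing $m$ with $-m$ we may assume $r\leq2$.
The monic polynomials on the right fill an open subset of an affine plane in $(\e_1,\e_2,\e_3)$.
This plane is the product of the $\e_{4-r}$ axis and a line $\Lambda$ in the other two coordinates.
Both $\av\epsilon$ and $\av\eta$ vanish on it.
To evaluate them we use
\begin{gather}
\av\zeta=\e_1,\quad\av{\zeta^2}=\e_1^2-2\e_2,\quad\av{\zeta^3}=\e_1^3-3\e_1\e_2+3\e_3,\notag\\
\av{\zeta^{-1}}=\e_3,\qquad\av{\zeta^{-2}}=\e_3^2-2\e_2.
\end{gather}

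If $r=2$, the variable $\e_2$ must drop out.
Then $\av\epsilon$ and $\av\eta$ are two independent combinations of $1$, $\e_1$, $\e_3$, and $\e_1^2-\e_3^2$ that vanish on $\Lambda$.
This forces $\e_1^2-\e_3^2$ to be affine on $\Lambda$, so $\Lambda$ has the form $\e_1-\sigma\e_3+4\mu=0$.
The vanishing combinations form a two-dimensional space, which by Eq.~\eqref{eq:facII} is given by Eq.~\eqref{eq:II}.
The value $\mu=0$ is excluded, since the identity
\begin{equation}
\prod_{l=2}^4(1-\sigma\zeta_1\zeta_l)=-\sigma\zeta_1(\e_1-\sigma\e_3)
\end{equation}
would make $S$ special.

If $r=1$, the variable $\e_3$ must drop out.
Then two independent combinations of $1$, $\e_1$, $\e_1^2-2\e_2$, and $\e_1^3-3\e_1\e_2$ vanish on $\Lambda$.
If $\e_1$ were nonconstant on $\Lambda$, the first three functions would be independent there.
Hence $\Lambda$ is $\e_1+4\mu=0$.
The vanishing combinations again form a two-dimensional space, which by Eq.~\eqref{eq:facIII} is given by Eq.~\eqref{eq:III}.

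We have shown that every $\eta\in\cE\setminus\mathbb C\epsilon$ spans, together with $\epsilon$, a space of Type II or III.
Only finitely many such spaces can arise, because $m$ divides all exponents of $\epsilon$ and $\mu$ is fixed by $\av\xi=0$ on $S$.
A complex vector space is not a finite union of proper subspaces, so $\cE$ equals one of them.
This completes the proof of Theorem~\ref{th:4}.

\end{document}
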